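\documentclass[amsmath,amssymb]{revtex4}
\begin{document}

\title{Meson Bound States and Mixing Amplitudes in Pion Superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat the $\sigma$--$\pi_+$--$\pi_-$ mixing of the two flavor NJL model analytically in random phase approximation, and obtain explicit formulas for the signed mixing amplitudes and the meson--quark couplings. At zero temperature we prove that the mixed sector has at most one massive bound state. For realistic pion masses this state exists throughout the BEC--BCS crossover, and we bound its mass from above and, at moderate density, from below. Once the isospin chemical potential exceeds twice the gap, it separates from $\pi_0$ and becomes an amplitude mode whose coupling vanishes linearly with the current quark mass.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

Cold QCD matter becomes a pion superfluid when the isospin chemical potential $\mu_I$ exceeds the vacuum pion mass $m_\pi$ \cite{son,lattice}. As the density grows, the Bose--Einstein condensate (BEC) of pions crosses over to a BCS state of quark--antiquark pairs. The condensate mixes $\sigma$, $\pi_+$ and $\pi_-$ into a Goldstone mode $\overline\pi_+$ and two massive modes, the lighter $\overline\pi_-$ and the heavier $\overline\sigma$.

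These modes have been studied in chiral perturbation theory \cite{son,mammarella}, the Nambu--Jona-Lasinio (NJL) model \cite{he1,hao,he2,xia} and the quark-meson model \cite{gao}. Leading order chiral perturbation theory gives $M_{\overline\pi_-}^2=\mu_I^2(1+3\cos^2\phi)$ with $\cos\phi=m_\pi^2/\mu_I^2$, but it has no quark continuum. In the NJL model, Hao and Zhuang \cite{hao} computed mixing angles and couplings numerically. They found $\overline\sigma$ above the quark--antiquark threshold and $\overline\pi_-$ below it, and concluded that the mass and coupling of $\overline\pi_-$ approach those of $\pi_0$ at large $\mu_I$. Later work gave analytic results near the onset of condensation \cite{he2}, numerical phase shifts and widths \cite{xia}, and the mean field potential in closed form \cite{khunjua}. To our knowledge, the massive mixed modes at general density and nonzero quark mass have been obtained only numerically, for chosen parameters.

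In this Letter we determine them analytically, at any cutoff, in the same random phase approximation (RPA). We express the mixing amplitudes through two averages, count the bound states, and show that the chiral mass formula is a strict upper bound when $\phi$ is the actual angle of the condensate. We also show that the approach to $\pi_0$ ends when $\mu_I$ reaches twice the gap. Beyond that point $\overline\pi_-$ is held below the threshold by its small $\sigma$ component. The mechanism is the one found by Littlewood and Varma for a superconductor coupled to a charge density wave \cite{varma}.

Section \ref{s2} sets up the polarization matrix. In Section \ref{s3} we derive the mixing amplitudes and couplings, and in Section \ref{s4} the number and masses of the bound states. Section \ref{s5} treats high density, and Section \ref{s6} is a summary.

\section{Meson Polarizations}
\label{s2}

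We use the Lagrangian density
\begin{equation}
{\cal L}=\bar\psi\left(i\gamma^\mu\partial_\mu-m_0+\nu\gamma_0\tau_3\right)\psi
+G\left[(\bar\psi\psi)^2+(\bar\psi i\gamma_5\tau_i\psi)^2\right]
\end{equation}
with $m_0>0$, $\mu\equiv\mu_I=2\nu>0$ and a three momentum cutoff $\Lambda>\nu$. Mesons are at rest, with energy $\omega$ and $z=\omega^2$. Unless stated otherwise $T=\mu_B=0$.

With effective quark mass $M$ and gap $\Delta>0$, the mean field Hamiltonian is $\boldsymbol\alpha\cdot{\bf p}+\gamma_0M+i\gamma_0\gamma_5\tau_1\Delta-\nu\tau_3$. At fixed helicity, $s_{1,2}=i\gamma_0\gamma_5\tau_{1,2}$ and $s_3=\tau_3$ are Pauli matrices. They commute with a second set, $\rho_1=\boldsymbol\alpha\cdot\hat{\bf p}\,\tau_3$, $\rho_2=i\gamma_0\gamma_5$ and $\rho_3=\gamma_0\tau_3$. The Hamiltonian becomes $(p\rho_1+M\rho_3-\nu)s_3+\Delta s_1$. The eigenvalues of $p\rho_1+M\rho_3$ are $\epsilon=\pm E$ with $E=\sqrt{p^2+M^2}$, so the levels are $\pm W$, where
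\begin{equation}
W=\sqrt{\xi^2+\Delta^2},\qquad \xi=\epsilon-\nu .
\end{equation}
We write $E^\mp$ for $W$ at $\epsilon=\pm E$. The combinations $S=E^++E^-$ (also used in \cite{khunjua}) and $D=E^+-E^-$ obey
\begin{equation}
\label{sd}
SD=2\mu E,\qquad S^2+D^2=4E^2+4\Delta^2+\mu^2,\qquad
(S^2-\mu^2)(\mu^2-D^2)=4\mu^2\Delta^2 ,
\end{equation}
and therefore $D<\mu<S$. The quark--antiquark continuum starts at
\begin{equation}
z_{th}=\omega_{th}^2=\begin{cases}4(M-\nu)^2+4\Delta^2, & M>\nu\quad\text{(BEC side)},\\ 4\Delta^2, & M\le\nu\quad\text{(BCS side)}.\end{cases}
\end{equation}

Let $\sum_p=2N_c\int_{p<\Lambda}d^3{\bf p}/(2\pi)^3$, and let $\sum_\epsilon$ include in addition the sum over $\epsilon=\pm E$. The potential $\Omega=[(M-m_0)^2+\Delta^2]/4G-\sum_\epsilon W$ gives the gap equations
\begin{equation}
\label{gap}
\frac1{2G}=\sum_\epsilon\frac1W=\sum_p\frac{S}{E^+E^-},\qquad
\frac{m_0}{2G}=M\nu C,\qquad
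C\equiv\sum_\epsilon\frac1{\epsilon W}=\sum_p\frac{2\mu}{SE^+E^-}>0 .
\end{equation}
In particular $M>0$. We consider any solution that is stable, in the sense that the Hessian $H$ of $\Omega(M,\Delta)$ is positive definite.

The RPA interaction is $Q^{-1}$, where $Q=1/2G-\Pi$ and
\begin{equation}
\Pi_{ab}=\sum_p\sum_{i,j}\left[\frac{(V_a)_{ij}(V_b)_{ji}}{E_{ji}-\omega}+\frac{(V_b)_{ij}(V_a)_{ji}}{E_{ji}+\omega}\right].
\end{equation}
Here $i$ runs over filled levels, $j$ over empty levels, and $E_{ji}$ is their energy difference. The vertices of $\sigma,\pi_1,\pi_2,\pi_0$ are $V=\rho_3s_3,\,s_1,\,s_2,\,\rho_2s_3$.

There are two kinds of transitions. Those at fixed $\epsilon$ cost $2W$, and their matrix elements for $\sigma,\pi_1,\pi_2$ are $-M\Delta/(\epsilon W)$, $\xi/W$ and $-i$. Those that reverse $\epsilon$ cost $S$ and occur only for $\pi_0$ and $\sigma$. Their squared matrix element is $(S^2-\mu^2)/(4E^+E^-)$ for $\pi_0$, and $p^2/E^2$ times this for $\sigma$. The $\pi_0$--$\sigma$ cross term cancels between the two signs of $\epsilon$. Using (\ref{gap}),
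\begin{equation}
\label{pi0}
Q_{\pi_0\pi_0}=(\mu^2-z)J(z),\qquad J(z)=\sum_p\frac{S}{E^+E^-(S^2-z)} .
\end{equation}
This reproduces $M_{\pi_0}=\mu$ \cite{he1} and gives $g_{\pi_0q\bar q}^2=1/J(\mu^2)$.

For the mixed sector we define
\begin{equation}
\label{av}
\langle F\rangle=\sum_\epsilon\frac{F(\epsilon)}{W(4W^2-z)},\qquad
B(z)=\sum_p\frac{p^2}{E^2}\frac{S}{E^+E^-}\frac{S^2-\mu^2}{S^2-z}.
\end{equation}
The first gap equation reads $1/2G=\langle4W^2-z\rangle$. The matrix $Q$, which is Hermitian below the threshold, then has the elements
\begin{align}
Q_{\sigma\sigma}&=\frac1{2G}-B-4M^2\Delta^2\langle\epsilon^{-2}\rangle, &
Q_{\sigma1}&=4M\Delta\langle\xi/\epsilon\rangle, &
Q_{\sigma2}&=-2i\omega M\Delta\langle1/\epsilon\rangle,\nonumber\\
Q_{11}&=(4\Delta^2-z)\langle1\rangle, &
Q_{12}&=2i\omega\langle\xi\rangle, &
Q_{22}&=-z\langle1\rangle .
\label{q}
\end{align}
For $z<z_{th}$ the two weights $w_\pm=1/[E^\pm(4(E^\pm)^2-z)]$ in (\ref{av}) satisfy $w_->w_+>0$ and
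\begin{equation}
\label{w}
w_+^{-1}+w_-^{-1}=S(S^2+3D^2-z),\qquad w_+^{-1}-w_-^{-1}=D(3S^2+D^2-z).
\end{equation}

\section{Mixing Amplitudes and Couplings}
\label{s3}

The fields $\pi_1$ and $\pi_2$ are the amplitude and phase of the condensate, as in a nonrelativistic superfluid \cite{engelbrecht}. We eliminate the phase by defining $K_{ab}=Q_{ab}-Q_{a2}Q_{2b}/Q_{22}$ for $a,b=\sigma,1$. The matrix $K$ is real and symmetric below the threshold, and
\begin{equation}
\det Q=-z\langle1\rangle\det K .
\end{equation}
The factor $z$ is the Goldstone mode, and the massive modes are the zeros of $\det K$. For a real vector $u=(u_\sigma,u_1)$, Eq.~(\ref{q}) gives
\begin{equation}
\label{var}
u^TKu=\frac{|u|^2}{2G}-u_\sigma^2B-4\min_\lambda\left\langle(f-\lambda)^2\right\rangle,
\qquad f=u_1\xi-u_\sigma\frac{M\Delta}{\epsilon},
\end{equation}
with the minimum at $\lambda=\langle f\rangle/\langle1\rangle$. This variational form is our main tool. Differentiating it, with $\lambda$ at the minimum, we find
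\begin{equation}
\label{norm}
{\cal N}\equiv-u^T\frac{dK}{dz}u=u_\sigma^2\frac{dB}{dz}+4\sum_\epsilon\frac{(f-\lambda)^2}{W(4W^2-z)^2}>0 .
\end{equation}

In terms of the two averages
\begin{equation}
Z=\langle\epsilon\rangle/\langle1\rangle,\qquad X=\langle1/\epsilon\rangle/\langle1\rangle ,
\end{equation}
the second row of $K$ is
\begin{equation}
\label{row}
K_{1\sigma}=4M\Delta(1-XZ)\langle1\rangle,\qquad
K_{11}=\left[4\Delta^2-z+(2Z-\mu)^2\right]\langle1\rangle .
\end{equation}
At a massive pole the null vector is $u\propto(K_{11},-K_{1\sigma})$, or $u=(0,1)$ if both elements vanish. The last row of $Q$ fixes $u_2=-2i\lambda/\omega$. Write the vertex of the mode as $c_\sigma+c_+i\gamma_5\tau_++c_-i\gamma_5\tau_-$ with $\tau_\pm=(\tau_1\pm i\tau_2)/\sqrt2$. Then $c_\sigma=u_\sigma$ and $c_\pm=(u_1\mp2\lambda/\omega)/\sqrt2$, so that up to a common factor
\begin{align}
c_\sigma&=4\Delta^2-\omega^2+(2Z-\mu)^2,\nonumber\\
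c_\pm&=\sqrt2M\Delta\left[-2(1-XZ)\pm\frac{(2Z-\mu)(2-\mu X)+(4\Delta^2-\omega^2)X}{\omega}\right].
\label{mix}
\end{align}
The mixing angles of \cite{hao} are $\tan\alpha=|c_+/c_\sigma|$ and $\tan\beta=|c_-/c_\sigma|$. Equation (\ref{mix}) also supplies the relative signs, which the angles leave open.

Only the $\pi_1$ and $\pi_2$ rows of $Q$ were needed for (\ref{mix}). At finite $T$ and $\mu_B$ and $\omega\neq0$, the integrands in these rows and in the first gap equation all acquire the factor $1-n_F(W-\mu_B/3)-n_F(W+\mu_B/3)$, where $n_F$ is the Fermi function. Hence (\ref{mix}) holds at any $T$ and $\mu_B$ once this factor is included in $\langle F\rangle$. With analytically continued averages it also holds at resonance poles.

The squared coupling of a bound state is the residue of $Q^{-1}$ for a normalized vertex. For a massive state it is
\begin{equation}
\label{g}
g^2=(c_\sigma^2+c_+^2+c_-^2)/{\cal N}.
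\end{equation}
For the Goldstone mode, note that the $(\sigma,1)$ block of $Q$ at $z=0$ is $H$. With $r=(-M\Delta\langle1/\epsilon\rangle,\langle\xi\rangle)$, inverting (\ref{q}) gives $g^{-2}=\langle1\rangle+4r^TH^{-1}r$ at $z=0$. Direct differentiation gives $\partial_\mu^2\Omega=-\Delta^2\langle1\rangle$ and $(\partial_M,\partial_\Delta)\partial_\mu\Omega=-2\Delta r$. We thus obtain a Goldberger--Treiman relation with the isospin density $n_I=-d\Omega/d\mu$,
\begin{equation}
g_{\overline\pi_+q\bar q}^2=\frac{\Delta^2}{dn_I/d\mu}.
\end{equation}

\section{Bound States in Pion Superfluid}
\label{s4}

\subsection{Number of bound states}

The matrix $K(0)=H+4rr^T/\langle1\rangle$ is positive definite. By (\ref{norm}), both eigenvalues of $K$ decrease strictly on $0\le z<z_{th}$, so each vanishes at most once. We now find a vector with $u^TKu>0$ on this whole interval, which shows that the larger eigenvalue never vanishes.

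On the BCS side $z<4\Delta^2$, and $K_{11}>0$ by (\ref{row}).

On the BEC side put $b=M-\mu$, so that $4W^2-z_{th}=4(\epsilon-M)(\epsilon+b)$. We obtain a lower bound on (\ref{var}) by choosing any $\lambda$ and replacing $z$ by $z_{th}$. For $\nu<M\le\mu$ take $u=(0,1)$ and $f-\lambda=\epsilon-M$. Since $b\le0$ and $E^-<E^+$,
\begin{equation}
K_{11}\ge(2M-\mu)\sum_p\left[\frac1{E^-(E+b)}-\frac1{E^+(E-b)}\right]>0 .
\end{equation}
For $M>\mu$ take $u=(b,\Delta)$ and $\lambda=\nu\Delta$, so that $f-\lambda=\Delta(\epsilon-M)(\epsilon+b)/\epsilon$. With $z_{th}-\mu^2=4(Mb+\Delta^2)$ and (\ref{sd}),
\begin{align}
u^TKu&\ge b^2\left[\frac1{2G}-B(z_{th})\right]+\Delta^2\sum_\epsilon\frac{\mu\epsilon+Mb}{\epsilon^2W}\nonumber\\
&=\mu\Delta^2C+b(Mb+\Delta^2)\sum_p\frac{S}{E^+E^-}\frac{4\mu E^2-MD^2}{E^2(S^2-z_{th})}>0 ,
\end{align}
where the last step uses $D<\mu<M\le E$.

Hence \emph{there is at most one massive pole below the threshold}. We call it $\overline\pi_-$. No choice of $m_0$, $G$ and $\Lambda$ brings $\overline\sigma$ below the threshold as well.

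On the BCS side this pole always exists. Put $z=4\Delta^2-\kappa^2$, so that $4W^2-z=4\xi^2+\kappa^2$. Using $1/\epsilon=1/\nu-\xi/(\nu\epsilon)$ and $4\langle\xi^2/\epsilon\rangle=C-\kappa^2\langle1/\epsilon\rangle$, we find
\begin{equation}
\label{thr}
K_{11}=\kappa^2\langle1\rangle+\frac{4\langle\xi\rangle^2}{\langle1\rangle},\qquad
K_{1\sigma}=-h+\frac{M\Delta}{\nu}\left[\kappa^2\langle1/\epsilon\rangle+\frac{4\langle\xi\rangle\langle\xi/\epsilon\rangle}{\langle1\rangle}\right].
\end{equation}
The constant is fixed by the second gap equation,
\begin{equation}
\label{h}
h=\frac{M\Delta C}{\nu}=\frac{2m_0\Delta}{G\mu^2}.
\end{equation}
As $\kappa\to0$, $\langle1\rangle$ and $\langle1/\epsilon\rangle$ diverge like $\kappa^{-1}$, or like $\kappa^{-1/2}$ if $M=\nu$. The integrals $\langle\xi\rangle$ and $\langle\xi/\epsilon\rangle$ tend to finite principal values. Thus $K_{11}\to0^+$ and $K_{1\sigma}\to-h$. Since $K_{\sigma\sigma}\le1/2G$, the determinant is negative near the threshold, and one eigenvalue has crossed zero. \emph{On the BCS side $\overline\pi_-$ exists for every $m_0>0$, with $M_{\overline\pi_-}<2\Delta$.}

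\subsection{Upper bound on the mass}

Define
\begin{equation}
\cos^2\phi=\frac{M^2}{M^2+\Delta^2},\qquad z_*=\mu^2(1+3\cos^2\phi).
\end{equation}
Suppose $z_*<z_{th}$. We show that $u^TK(z_*)u<0$ for $u=(\Delta,-M)$, the direction of a chiral rotation of the condensate.

Minimizing over $\lambda$ separately at each $p$ can only increase (\ref{var}). At one $p$ the minimum is $[f(E)-f(-E)]^2/(w_+^{-1}+w_-^{-1})$. With (\ref{w}) this gives $u^TKu\le\sum_pSq/(E^+E^-)$, where
\begin{equation}
q=M^2+\Delta^2-\Delta^2\frac{p^2}{E^2}\frac{S^2-\mu^2}{S^2-z}
-\frac{4M^2(S^2-D^2)(E^2+\Delta^2)^2}{E^2S^2(S^2+3D^2-z)} .
\end{equation}
Take units $\mu=1$ and put
\begin{equation}
\label{xy}
x=D^2,\quad \delta=1-x,\quad y=S^2,\quad Y=y-1,\quad t=z_*-1 .
\end{equation}
Then $0<x<1$ and $0<t<Y$. Equation (\ref{sd}) gives $4E^2=xy$, $4\Delta^2=Y\delta$ and $4(E^2+\Delta^2)=Y+x$. Using $t(M^2+\Delta^2)=3M^2$, we have at $z=z_*$
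\begin{equation}
\frac{(Y-t)q}{M^2}=L-P\,\frac{Y-t}{Y+3x-t},\qquad
L=Y-3+\frac{Y^2\delta}{xy},\qquad P=\frac{(Y+\delta)(Y+x)^2}{xy^2}.
\end{equation}
Expanding shows that $xL=Y-3x-\delta Y/y$ and $P-L=3+\delta(Y+x)/y^2$. Therefore
\begin{equation}
\label{sign}
\frac{(Y-t)(Y+3x-t)\,q}{M^2}=3\left(t-3x-\frac{\delta Y}{y}\right)-\frac{\delta(Y+x)(Y-t)}{y^2}.
\end{equation}

If $t\le3x$, the right side is negative. If $t>3x$, the inequality $z_*<(S-D)^2$ gives $Y>t-x+2\sqrt{xy}>2x+2\sqrt x$. Then $Y(Y-2x)>4x$, and hence $Y(Y+x)>3xy$. Since $M\le E$,
\begin{equation}
t\le\frac{3E^2}{E^2+\Delta^2}=3x+\frac{3x\delta}{Y+x}<3x+\frac{\delta Y}{y},
\end{equation}
and (\ref{sign}) is again negative. Thus $q<0$ at every $p$, and there is a pole below $z_*$. If instead $z_*\ge z_{th}$, any bound state lies below $z_*$ by definition. In all cases
\begin{equation}
\label{upper}
M_{\overline\pi_-}<\mu\sqrt{1+3\cos^2\phi}.
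\end{equation}

On the BEC side the condition $z_*<z_{th}$, which guarantees the pole, is equivalent to
\begin{equation}
\label{exist}
3\mu M<2(M^2+\Delta^2).
\end{equation}
Both results are sharp at the onset of condensation. There $M$ is the vacuum quark mass $M_0$, and the $\pi_-$ energy $m_\pi+\mu=2m_\pi$ saturates (\ref{upper}). It lies below the threshold $2M_0-m_\pi$ exactly when $3m_\pi<2M_0$.

We can also deduce (\ref{exist}) from vacuum data alone. With $E_0=\sqrt{p^2+M_0^2}$, the vacuum gap and pion mass equations are equivalent to
\begin{equation}
\label{vac}
\frac1{2G}=\sum_p\frac{2E_0}{E_0^2-m_\pi^2/4},\qquad
\frac{m_0}{2G}=\sum_p\frac{M_0m_\pi^2}{2E_0(E_0^2-m_\pi^2/4)} .
\end{equation}
Assume $m_\pi\le M_0/2$, and let $R^2=M^2+\Delta^2+\nu^2$ and $R_0^2=M_0^2-m_\pi^2/2$. From $(E^+)^2+(E^-)^2=2(p^2+R^2)$ we get $S/(E^+E^-)\ge2(p^2+R^2)^{-1/2}$ and $SE^+E^-\le2(p^2+R^2)^{3/2}$. Comparing (\ref{gap}) with (\ref{vac}) then gives
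\begin{equation}
\sum_p\frac1{(p^2+R^2)^{1/2}}\le\sum_p\frac1{(p^2+R_0^2)^{1/2}},\qquad
\sum_p\frac{M\mu^2}{(p^2+R^2)^{3/2}}\le\sum_p\frac{M_0m_\pi^2}{(p^2+R_0^2)^{3/2}} .
\end{equation}
The first inequality implies $R\ge R_0$, so that $(p^2+R^2)/(p^2+R_0^2)\le R^2/R_0^2$. The second then implies
\begin{equation}
\label{ratio}
M\mu^2/R^3\le M_0m_\pi^2/R_0^3\le\tfrac14\left(\tfrac87\right)^{3/2}<0.31 .
\end{equation}
Suppose (\ref{exist}) failed at some $k=\nu/M<1$. Then $k>1/3$ and $R^2\le(3k+k^2)M^2$, which gives
\begin{equation}
M\mu^2/R^3\ge4\sqrt k\,(3+k)^{-3/2}>12/10^{3/2}>0.37 ,
\end{equation}
in contradiction with (\ref{ratio}). Hence \emph{for $m_\pi\le M_0/2$ there is exactly one massive bound state on both sides of the crossover}. The parameters of \cite{hao}, with $m_\pi=134$ MeV and $M_0=310$ MeV, satisfy this condition.

\subsection{Lower bound on the mass}

For $\mu<\omega_{th}$ the determinant factorizes at $z=\mu^2$. There $4W^2-z=4(\epsilon^2-\mu\epsilon+\Delta^2)$ and $1/2G-B=M^2\sum_\epsilon1/(\epsilon^2W)$. It follows that
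\begin{equation}
K_{\sigma\sigma}=4M^2(1-\mu X+\Delta^2X^2)\langle1\rangle,\qquad C=4(Z+\Delta^2X-\mu)\langle1\rangle .
\end{equation}
Together with (\ref{row}) this yields
\begin{equation}
\label{factor}
\det K(\mu^2)=4M^2C\langle1\rangle\,\Phi,\qquad \Phi=Z+\Delta^2X-\mu XZ .
\end{equation}
The larger eigenvalue of $K$ is positive, so $M_{\overline\pi_-}-\mu$ has the sign of $\Phi$.

In the variables (\ref{xy}), with $N=4(E^2+\Delta^2)$, Eq.~(\ref{w}) gives
\begin{equation}
E\,\frac{w_--w_+}{w_-+w_+}=\frac x2\,\frac{3N+2\delta}{N+2x}<\frac32,\qquad
\frac1E\,\frac{w_--w_+}{w_-+w_+}=\frac2y\,\frac{3y-\delta}{N+2x}<\frac6N .
\end{equation}
The averages $Z$ and $X$ are weighted means of these two quantities. Restoring $\mu$, we have $0<Z<3\mu/2$ and $0<X<3\mu/[2(M^2+\Delta^2)]$. Hence $\Phi=XZ(1/X+\Delta^2/Z-\mu)$ is positive if $2M^2+4\Delta^2\ge3\mu^2$, a condition that also ensures $\mu<\omega_{th}$. We conclude that
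\begin{equation}
\label{window}
\mu<M_{\overline\pi_-}<\mu\sqrt{1+3\cos^2\phi}\qquad\text{for}\quad 2M^2+4\Delta^2\ge3\mu^2 .
\end{equation}
For comparison, Ref.~\cite{xia} reports the massive bound state at $0.25$ and $0.27$ GeV for $\mu=0.15$ and $0.25$ GeV. With the estimate $\cos\phi\approx m_\pi^2/\mu^2$, the upper limits in (\ref{window}) are $0.256$ and $0.279$ GeV.

On the BCS side with $\mu\ge2\Delta$, on the other hand, $M_{\overline\pi_-}<2\Delta\le\mu$. Along any continuous branch joining the two regions, the bound $\overline\pi_-$ must therefore cross $\pi_0$. At $\omega=\mu$, Eq.~(\ref{mix}) reduces to
\begin{equation}
c_-=-4\sqrt2M\Delta\,\Phi/\mu .
\end{equation}
At the crossing $\Phi=0$, while $C>0$ forces $XZ\ne1$ and so $c_+\ne0$. \emph{The mode that begins as a pure $\pi_-$ has no $\pi_-$ component where it crosses $\pi_0$.}

\section{Mesons at High Isospin Density}
\label{s5}

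At high density $M$ is small. We take $M\to0$ at fixed $\mu$, $\Delta$ and $\Lambda$, with $G$ and $m_0\propto M$ given by (\ref{gap}). The solution is stable for small $M$, because $H$ is diagonal and positive at $M=0$. Choosing $u=(1,0)$ and $\lambda=-M\Delta/\nu$ bounds the last term of (\ref{var}) by $(M\Delta/\nu)^2\sum_\epsilon1/(\epsilon^2W)$. Hence, uniformly for $0\le z<4\Delta^2$,
\begin{equation}
\label{kss}
K_{\sigma\sigma}=(\mu^2-z)J(z)+O(M^2).
\end{equation}

For $\mu<2\Delta$ we have $K_{1\sigma}=O(M)$, while $K_{11}$ stays positive and finite near $z=\mu^2$. Therefore
\begin{equation}
M_{\overline\pi_-}^2=\mu^2+O(m_0^2),\qquad c_\pm/c_\sigma=O(m_0),\qquad g^2_{\overline\pi_-q\bar q}\to g^2_{\pi_0q\bar q}.
\end{equation}
The mode is the chiral partner of $\pi_0$. This is the behavior found in \cite{he1,hao}.

For $\eta\equiv\mu^2-4\Delta^2\ge0$, the matrix $K$ at $M=0$ is positive definite at every $z<4\Delta^2$. The pole must then approach the threshold, $\kappa\to0$. The singular parts of the integrals come from the Fermi surface, where the density of states is $N_c\nu^2/\pi^2$. We find $\langle1\rangle\simeq a/\kappa$ and $\langle\xi\rangle\to b_0$, with
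\begin{equation}
a=\frac{N_c\mu^2}{8\pi\Delta},\qquad b_0={\rm P}\sum_\epsilon\frac1{4W\xi},\qquad A\equiv a+\frac{4b_0^2}{a},
\end{equation}
where P denotes the principal value. Equation (\ref{thr}) gives $K_{11}\simeq A\kappa$ and $K_{1\sigma}\simeq-h$. With $J=J(4\Delta^2)$, the pole equation and the null vector become
\begin{equation}
\label{cubic}
AJ\kappa(\kappa^2+\eta)\simeq h^2,\qquad u_\sigma/u_1\simeq A\kappa/h .
\end{equation}
The solution has $\kappa^2+\eta\gg M^2$, so the remainder in (\ref{kss}) is negligible. It also has $Mu_\sigma/u_1\to0$, so $f\simeq u_1\xi$ up to a constant. The same Fermi surface integration in (\ref{norm}) then gives
\begin{equation}
{\cal N}\simeq u_\sigma^2\,\frac{dB}{dz}+\frac{Au_1^2}{2\kappa}.
\end{equation}

For $\mu>2\Delta$ the solution is $\kappa\simeq h^2/(AJ\eta)$, and
\begin{equation}
\label{higgs}
2\Delta-M_{\overline\pi_-}\simeq\frac{h^4}{4\Delta(AJ\eta)^2},\qquad
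c_+\simeq c_-,\qquad \frac{c_\sigma}{c_\pm}\simeq\frac{\sqrt2\,h}{J\eta},\qquad
g^2_{\overline\pi_-q\bar q}\simeq\frac{2h^2}{A^2J\eta}.
\end{equation}
The bound state is now the amplitude mode $(\pi_++\pi_-)/\sqrt2$. By (\ref{h}), its binding energy is of order $m_0^4$, and its $\sigma$ amplitude and coupling are of order $m_0$. Its mass and coupling thus differ from those of $\pi_0$, whose coupling stays finite. If the small $\sigma$--$\pi$ mixing is dropped, this pole is lost.

At $\mu=2\Delta$ the solution is $\kappa^3\simeq h^2/(AJ)$, and the vertex is still dominated by $\sigma$. Here $dB/dz\to J$, so ${\cal N}/u_\sigma^2\simeq J+h^2/(2A\kappa^3)\to3J/2$. Hence
\begin{equation}
2\Delta-M_{\overline\pi_-}\simeq\frac1{4\Delta}\left(\frac{h^2}{AJ}\right)^{2/3}\propto m_0^{4/3},\qquad
g^2_{\overline\pi_-q\bar q}\to\frac23\,g^2_{\pi_0q\bar q}.
\end{equation}
The ratio $2/3$ is independent of the model parameters. The same residue is known for an atomic level at a photonic band edge \cite{john}.

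The first gap equation implies $\Delta<4GN_c\Lambda^3/(3\pi^2)$. This is $0.56$ GeV for the values $G=4.93$ GeV$^{-2}$ and $\Lambda=653$ MeV of \cite{hao}, so $\mu$ passes $2\Delta$ before $\nu$ reaches the cutoff. The position of that point depends on the cutoff, while the exponents above do not.

\section{Summary}
\label{s6}

We have reduced the RPA meson mixing in the pion superfluid to a $2\times2$ matrix that decreases monotonically with energy. This gives the signed amplitudes (\ref{mix}), valid at any $T$ and $\mu_B$, and the couplings (\ref{g}). At $T=\mu_B=0$ the mixed sector has at most one massive bound state. It has exactly one on the BCS side, and on both sides if $m_\pi\le M_0/2$. The mass obeys (\ref{upper}) and (\ref{window}). The state starts as $\pi_-$, becomes the chiral partner of $\pi_0$, loses its $\pi_-$ component on crossing $\pi_0$, and ends as a weakly bound amplitude mode. As $m_0\to0$, the ratio $g^2_{\overline\pi_-q\bar q}/g^2_{\pi_0q\bar q}$ tends to $1$, $2/3$ and $0$ for $\mu_I$ below, at and above $2\Delta$.

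Binding here means stability against decay into quarks. Beyond the RPA the massive mode can also decay into two Goldstone bosons. That width, and the number of bound states at finite temperature or momentum, remain to be studied.

\end{document}
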